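\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{model}{Model}

\title[Absence of outliers: a short proof]{A short proof of the absence of
spectral outliers for inhomogeneous symmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Altschuler, Oliveira Santos, Tikhomirov and Youssef proved that the norm of a
symmetric sub-Gaussian random matrix with a doubly stochastic variance profile
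tends to $2$ almost surely when the largest variance is $o(1/\log n)$. We give
a short, self-contained proof. The closed walks in the trace expansion are
lifted to walks of a deterministic matrix, whose norm is bounded by the
Cauchy--Schwarz inequality. We use no truncation, symmetrization, enumeration
of walks or comparison with another random matrix, and the matching lower bound
does not rely on the semi-circle law. The argument also removes a logarithmic
factor from the original moment estimate.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{empirical spectral distribution} of a symmetric $n\times n$ matrix
gives mass $1/n$ to each eigenvalue. For normalized matrices with iid entries,
Wigner \cite{Wigner} identified its limit as the semi-circle law on $[-2,2]$.
This limit does not exclude \emph{outliers}, meaning eigenvalues that stay away
from $[-2,2]$, as long as there are only $o(n)$ of them. In the iid case a
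finite fourth moment rules them out \cite{BaiYin}. When the variances of the
entries differ, the sparsity of the matrix matters as well. We work in the
setting of \cite{ASTY}.

\begin{model}
The random variable $\xi$ has mean zero and variance one, and is sub-Gaussian:
$\E e^{\lambda\xi}\le e^{C\lambda^2}$ for some $C$ and all real $\lambda$. The
$n\times n$ matrix $W_n=(w_{ij})$ is symmetric, and $(w_{ij})_{i\le j}$ are
independent copies of $\xi$. The matrix $\Sigma_n=(\sigma_{ij})$ is
deterministic, symmetric and non-negative, with $\sum_j\sigma_{ij}^2=1$ for each
$i$. We set
\[
X_n:=\Sigma_n\circ W_n=(\sigma_{ij}w_{ij})_{i,j\le n},
\qquad \sigma_n^*:=\max_{i,j}\sigma_{ij}.
\]
Nothing is assumed about the joint law of the $W_n$ for different $n$.
\end{model}

G\"otze, Naumov and Tikhomirov \cite{GNT} showed that the semi-circle law holds
in this model once $\sigma_n^*\to0$. Excluding outliers therefore amounts to
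showing that the spectral norm $\norm{X_n}$ tends to $2$.

\subsection{Main results: a direct bound on the spectral norm}

The purpose of this note is to give a simple proof of the following theorem of
Altschuler, Oliveira Santos, Tikhomirov and Youssef.

\begin{theorem}[Main result; {\cite[Theorem 1.2]{ASTY}}]\label{th:main}
In the above model, $\sigma_n^*\sqrt{\log n}\to0$ implies that
$\norm{X_n}\to2$ almost surely.
\end{theorem}

The condition on $\sigma_n^*$ cannot be relaxed \cite[Theorem 1.3]{ASTY}. We
will use sub-Gaussianity only through the following consequence, verified in
Section~\ref{sec:upper}: there is $K\ge1$, depending on the law of $\xi$, such
that
\begin{equation}\label{eq:K}
|\E\xi^k|\le K^{k-2}\,\big(\lfloor k/2\rfloor-1\big)!
\qquad\text{for all integers }k\ge2.
\end{equation}

\begin{theorem}[Moment bound]\label{th:moments}
Let $n,p\ge1$ be integers, and put $\delta:=K\sigma_n^*\sqrt{2p}$. Then
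\[
\E\tr X_n^{2p}\le n\,(2+3\delta)^{2p}.
\]
\end{theorem}

The corresponding estimate in \cite{ASTY} has an error term of order
$\delta\sqrt{\log(1/\delta)}$ for small $\delta$. Our proofs need only that
the $w_{ij}$, $i\le j$, are independent and centered, have variance one, and
satisfy \eqref{eq:K}. In particular, negative $\sigma_{ij}$ can be allowed, with
$\sigma_n^*=\max|\sigma_{ij}|$, by moving the signs into $W_n$.

\medskip

For Gaussian entries, the upper bound in Theorem~\ref{th:main} is due to
Bandeira and van Handel \cite{BvH}. They group closed walks by shape and
compress $X_n$ to a dense Gaussian matrix of smaller dimension. Bounded entries
were treated in \cite[Theorem 4.8]{LvHY}, and finer estimates for symmetric laws
whose moments are at most Gaussian appear in \cite{BrvH}. For general $\xi$, the
difficulty is to keep $K$ out of the leading term. The proof in \cite{ASTY}
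truncates the entries and applies \cite{LvHY} to the bounded part. It then
symmetrizes the tail and compresses it to a Gaussian matrix whose dimension
depends on the truncation level. The recent work \cite{GHLZ} also proceeds by
truncation and compression. An alternative suggested by van Handel
\cite[Remark 2.1]{ASTY} combines compression with Talagrand's inequality and the
Bai--Yin theorem. Each of these proofs imports the constant $2$ from a norm
estimate for a homogeneous random matrix. In \cite{ASTY,GHLZ}, the lower bound
is deduced from the semi-circle law.

The work closest to ours in method is that of Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. Using Hermite polynomials, they
represent a Gaussian random matrix exactly by a deterministic operator. They
split this operator into creation and annihilation parts and bound its
restriction to low degrees through the commutation relations. For Gaussian
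$\xi$, this already gives a short proof that $\limsup\E\norm{X_n}\le2$. A
related representation is used for sparse subspace embeddings in
\cite{Heidary}. Describing a general scalar law by raising, lowering and neutral
operators is classical \cite{AB}, as is sorting the steps of a walk into types
\cite{FK}.

We use the same kind of state space as \cite{BKNPW}: a vertex together with a
multiset of edges. What we add is that, for sub-Gaussian entries, the exact
representation can be replaced by an inequality with explicit weights. The first
copy of an edge has weight one, which accounts for the variance. Further copies
have weights large enough to dominate the higher moments. Only the weight of the
first copy gets summed over a whole row of $\Sigma_n$. The other weights are
summed over the at most $p$ edges of the multiset, so $K$ enters only through
$\delta$. No orthogonal polynomials or commutation relations are needed for this
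step.

For the lower bound we test $X_n$ against a Chebyshev polynomial; see
\cite{Sodin} for the link between such polynomials and walks that do not
backtrack. We finish by combining interlacing with the bounded differences
inequality, as in \cite{GL} and \cite[Lemma C.2]{BCC}.

\medskip

Section~\ref{sec:upper} contains the proof of Theorem~\ref{th:moments} and the
upper bound in Theorem~\ref{th:main}. Section~\ref{sec:lower} contains the lower
bound. From now on we write $X=X_n$ and $\sigma_*=\sigma_n^*$.

\section{The regime with no outliers}\label{sec:upper}

In this section we prove Theorem~\ref{th:moments} and deduce that
$\limsup\norm{X_n}\le2$.

We first check \eqref{eq:K}, which is an equality for $k=2$. Being
sub-Gaussian, $\xi$ satisfies $\E\xi^{2r}\le L^r r!$ for some $L\ge1$ and all
$r\ge1$ \cite[Section 2.5]{Vershynin}. For $k\ge3$ and $r=\lfloor k/2\rfloor$,
H\"older's inequality and $\E\xi^2=1$ give
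\[
\E|\xi|^k\le\E\xi^{2r+2}\le L^{r+1}(r+1)!\le(2L)^{r+1}(r-1)!.
\]
Since $r+1\le2(k-2)$, we may take $K=4L^2$.

\medskip

An \emph{edge} is an unordered pair $ij$ of elements of $[n]=\{1,\dots,n\}$,
loops included. For a multiset $m$ of edges, let $|m|$ be its size and
$m_{ij}=m_{ji}$ the multiplicity of $ij$. We write $m\pm ij$ for $m$ with one
copy of $ij$ added or removed. A \emph{state} is a pair $(i,m)$ with $i\in[n]$
and $|m|\le p$. Put
\[
b_0:=0,\qquad b_r:=\sqrt{1+K^2(r-1)}\quad(r\ge1).
\]
Define two non-negative matrices indexed by the states:
\[
A_{(j,m+ij),(i,m)}:=\sigma_{ij}\,b_{m_{ij}+1}\quad(|m|<p),
\qquad
D_{(j,m),(i,m)}:=K\sigma_{ij}\sqrt{m_{ij}},
\]
all other entries being zero. Let
\[
T:=A+A^{t}+D.
\]
Thus a step of $T$ crosses an edge $e$ and changes the multiplicity of $e$ by at
most one. Its weight is $\sigma_eb_r$ if the multiplicity moves between $r-1$
and $r$, and $K\sigma_e\sqrt r$ if the multiplicity stays equal to $r$.

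\begin{lemma}\label{lem:lift}
We have $\E(X^{2p})_{ii}\le (T^{2p})_{(i,\varnothing),(i,\varnothing)}$ for
every $i\in[n]$.
\end{lemma}

\begin{proof}
The left side is a sum over the closed walks $u$ of length $2p$ in $[n]$ that
start at $i$. If $u$ crosses each of its edges $e$ exactly $k_e$ times, it
contributes $\prod_e\sigma_e^{k_e}\E\xi^{k_e}$. This vanishes unless every $k_e$
is at least $2$.

Lift such a walk to the states, starting from $(i,\varnothing)$. With
$r_e:=\lfloor k_e/2\rfloor\ge1$, add a copy of $e$ at each of the first $r_e$
crossings of $e$, and remove a copy at each of the last $r_e$. If $k_e$ is odd,
leave the multiset unchanged at the middle crossing. The size of the multiset
never exceeds $\sum_er_e\le p$, and the lifted walk ends at $(i,\varnothing)$.
The weights of its steps across $e$ have product
\[
\sigma_e^{k_e}\,b_1^2\cdots b_{r_e}^2\,\big(K\sqrt{r_e}\big)^{k_e-2r_e}
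\ \ge\ \sigma_e^{k_e}K^{k_e-2}(r_e-1)!
\ \ge\ \sigma_e^{k_e}\,|\E\xi^{k_e}|,
\]
by $b_1=1$, $b_r^2\ge K^2(r-1)$ and \eqref{eq:K}. So the weight of the lift is
at least the contribution of $u$. Different walks have different lifts, and $T$
has non-negative entries, so the lemma follows by summing over $u$.
\end{proof}

\begin{lemma}\label{lem:norm}
We have $\norm{D}\le\delta$ and $\norm{A}\le\sqrt{1+\delta^2}$.
\end{lemma}

\begin{proof}
Each edge corresponds to at most two ordered pairs. Hence, whenever $|m|\le p$,
\begin{equation}\label{eq:HS}
K^2\sum_{j,l\in[n]}\sigma_{jl}^2\,m_{jl}\le 2pK^2\sigma_*^2=\delta^2.
\end{equation}
The matrix $D$ is block diagonal, with one block for each $m$. The left side of
\eqref{eq:HS} is the squared Hilbert--Schmidt norm of that block, so
$\norm{D}\le\delta$.

Now let $f$ be a real function on the states, and put
$R(j,m):=\sum_l\sigma_{jl}^2b_{m_{jl}}^2$. By the Cauchy--Schwarz inequality,
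\[
(Af)(j,m)^2
=\Big(\sum_{i:\,m_{ij}\ge1}\sigma_{ij}\,b_{m_{ij}}f(i,m-ij)\Big)^2
\le R(j,m)\sum_{i:\,m_{ij}\ge1}f(i,m-ij)^2.
\]
Summing over $(j,m)$ and collecting the coefficient of each value of $f^2$, we
get
\[
\norm{Af}_2^2\le\sum_{(i,m):\,|m|<p}f(i,m)^2\sum_jR(j,m+ij).
\]
In $R(j,m+ij)$, the term $l=i$ equals $\sigma_{ij}^2(1+K^2m_{ij})$. In the other
terms we use $b_r^2\le K^2r$. This gives
\[
R(j,m+ij)\le\sigma_{ij}^2+K^2\sum_l\sigma_{jl}^2\,m_{jl}.
\]
By $\sum_j\sigma_{ij}^2=1$ and \eqref{eq:HS}, the sum of the right side over $j$
is at most $1+\delta^2$.
\end{proof}

Together, the two lemmas give
\[
\E\tr X^{2p}\le n\norm{T}^{2p}
\le n\big(2\sqrt{1+\delta^2}+\delta\big)^{2p}\le n(2+3\delta)^{2p},
\]
which is Theorem~\ref{th:moments}.

Suppose now that $\sigma_n^*\sqrt{\log n}\to0$. Fix $\varepsilon>0$ and take
$p=\lceil2\varepsilon^{-1}\log n\rceil$. Then $\delta\to0$, so
$2+3\delta\le2e^{\varepsilon}$ for large $n$, and Markov's inequality yields
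\[
\prob\big(\norm{X_n}>2e^{2\varepsilon}\big)
\le\frac{\E\tr X_n^{2p}}{(2e^{2\varepsilon})^{2p}}
\le ne^{-2p\varepsilon}\le n^{-3}.
\]
As $\varepsilon$ is arbitrary, the Borel--Cantelli lemma shows that
$\limsup\norm{X_n}\le2$ almost surely.

\begin{remark}[Heavier tails]
Suppose only that $(\E|\xi|^k)^{1/k}\le Ck^\beta$ for all $k\ge1$, where
$\beta\ge1/2$. Then \eqref{eq:K} holds with the factorial raised to the power
$2\beta$. Take $b_r^2=1+K^2(r-1)^{2\beta}$ for $r\ge1$, and replace
$\sqrt{m_{ij}}$ by $m_{ij}^\beta$ in $D$. Since $b_r^2\le K^2r^{2\beta}$ and
$\sum_em_e^{2\beta}\le p^{2\beta}$, the same proof gives
Theorem~\ref{th:moments} with $\delta=\sqrt2K\sigma_*p^\beta$. The next section
applies unchanged. Thus $\norm{X_n}\to2$ almost surely when
$\sigma_n^*(\log n)^\beta\to0$, which recovers \cite[Remark 2.2]{ASTY}.
\end{remark}

\section{The matching lower bound}\label{sec:lower}

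It remains to show that $\liminf\norm{X_n}\ge2$ almost surely. Here we need only
$\sigma_n^*\to0$. The idea is that a monic polynomial can be uniformly small on
$[-t,t]$ when $t<2$, but cannot be small at $X$.

\begin{lemma}\label{lem:monic}
If $P$ is a real monic polynomial of degree $k\ge1$ and $k\sigma_*^2\le1$, then
\[
\E\tr P(X)^2\ge n\,(1-k\sigma_*^2)^k.
\]
\end{lemma}

We postpone the proof and first finish that of Theorem~\ref{th:main}. Fix
$t\in(0,2)$, and let $N$ be the number of eigenvalues of $X$ outside $[-t,t]$.
Choose $k$ with $2(t/2)^k\le1/2$, and let $P$ be the rescaled Chebyshev
polynomial defined by
\[
P(t\cos\theta)=2(t/2)^k\cos k\theta.
\]
It is monic of degree $k$, and $|P|\le1/2$ on $[-t,t]$. Applying the
Cauchy--Schwarz inequality to the eigenvalues outside this interval, we obtain
\[
\tr P(X)^2\le\frac n4+\sqrt{N\,\tr P(X)^4}.
\]
Since $P(x)^4$ is at most a constant times $1+x^{4k}$,
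Theorem~\ref{th:moments} with $p=2k$ gives $\E\tr P(X)^4\le C_0n$, with $C_0$
independent of $n$. For large $n$, Lemma~\ref{lem:monic} and the Cauchy--Schwarz
inequality then give
\[
\frac n2\le\E\tr P(X)^2\le\frac n4+\sqrt{C_0n\,\E N},
\qquad\text{so}\qquad \E N\ge\frac{n}{16C_0}.
\]

View $N$ as a function of the $n$ independent vectors $Z_i=(w_{ij})_{j\le i}$.
The submatrix of $X$ obtained by deleting row and column $i$ does not depend on
$Z_i$. By Cauchy's interlacing theorem, it has $N$, $N-1$ or $N-2$ eigenvalues
outside $[-t,t]$. So changing one $Z_i$ changes $N$ by at most $2$. The bounded
differences inequality \cite{McDiarmid} says that a function of $n$ independent
variables with this property satisfies $\prob(N\le\E N-s)\le e^{-s^2/(2n)}$ for
all $s>0$. Taking $s=\E N$, we find that for large $n$,
\[
\prob\big(\norm{X_n}\le t\big)=\prob(N=0)\le\exp\Big(-\frac{n}{512\,C_0^2}\Big).
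\]
This is summable for every $t\in(0,2)$. By the Borel--Cantelli lemma,
$\liminf\norm{X_n}\ge2$ almost surely, and Theorem~\ref{th:main} is proved.

\begin{proof}[Proof of Lemma~\ref{lem:monic}]
For a walk $u$ in $[n]$, let $\sigma_u$ and $w_u$ be the products of $\sigma_e$
and of $w_e$ over its steps. Let $\Gamma_{ij}$ be the set of walks of length $k$
from $i$ to $j$ whose $k+1$ vertices are distinct.

Take $\gamma\in\Gamma_{ij}$, and let $u$ be any walk from $i$ to $j$ of length
at most $k$. Then $\E w_uw_\gamma=0$ unless $u$ crosses all $k$ edges of
$\gamma$. That forces $u=\gamma$, in which case the expectation is $1$. Hence
the variables $(w_\gamma)_{\gamma\in\Gamma_{ij}}$ are orthonormal and, as $P$ is
monic, $\E[P(X)_{ij}w_\gamma]=\sigma_\gamma$. By Bessel's inequality,
\[
\E\tr P(X)^2=\sum_{i,j}\E\big[(P(X)_{ij})^2\big]
\ge\sum_i\sum_j\sum_{\gamma\in\Gamma_{ij}}\sigma_\gamma^2.
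\]
For fixed $i$, the sum over $j$ and $\gamma$ is the probability that the Markov
chain with transition matrix $(\sigma_{jl}^2)$, started at $i$, makes $k$ steps
without revisiting a vertex. At each step it must avoid at most $k$ vertices, so
this probability is at least $(1-k\sigma_*^2)^k$.
\end{proof}

\end{document}
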